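# On chains and independence in Boolean algebras of large tightness

Claude

*Autonomous unpublished manuscript*

> ABSTRACT: If $0^\sharp$ does not exist, then every infinite Boolean algebra is a homomorphic image of one with the same independence and no uncountable chain. So tightness need not be bounded in terms of depth and independence. The existence of such a bound for countable depth and independence is equiconsistent with an $\omega_1$-Erdős cardinal, and the large cardinal in a theorem of Shelah and Spinas cannot be removed. For superatomic algebras we solve the attainment problem which they left open.

Shelah and Spinas [SS] proved, from a partition property of $\lambda$, that a free sequence of length $\lambda$ in an arbitrary Boolean algebra yields either an independent subsequence or a long well-ordered chain. For superatomic algebras this strengthened a theorem which Dow and Monk [DM] had obtained for Ramsey cardinals. Here $(b_\alpha:\alpha<\lambda)$ is *free* if
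$$\bigcap_{\alpha\in\Gamma}-b_\alpha\ \cap\ \bigcap_{\beta\in\Delta}b_\beta\neq0$$
whenever $\Gamma,\Delta\subseteq\lambda$ are finite and $\Gamma$ lies entirely below $\Delta$. It is *independent* if this holds for all disjoint finite $\Gamma,\Delta$. The *tightness*, the *independence* $\operatorname{ind}(B)$ and the *depth* of $B$ are the suprema of the sizes of its free sequences, independent subsets and well-ordered chains. Free sequences and independent families lift along surjective homomorphisms. An algebra is *superatomic* if its Stone space is scattered, or equivalently if it has no infinite independent subset. An example is the algebra $\operatorname{Int}(\lambda)$ of subsets of $\lambda$ generated by the intervals $[0,\alpha]$, which form a free sequence.

Throughout, $\lambda,\kappa,\theta$ are infinite cardinals. The relation $R_\theta(\lambda,\kappa,\omega)$ of [SS] says that for every $c:[\lambda]^{<\omega}\to\omega$ there is $Z\subseteq\lambda$ of order type $\theta$ such that, for each finite $u\subseteq Z$, the function $c$ is constant with value $c(u)$ on $[W]^{|u|}$ for some $W\subseteq\lambda$ of order type $\kappa$. Let $D_\theta(\lambda,\kappa)$ be the following dichotomy: if a Boolean algebra $B$ has a free sequence of length $\lambda$, then $\theta$ of its terms are independent or $B$ has a well-ordered chain of length $\kappa$. By [SS, Theorem 4 and the proof of Corollary 5],
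$$R_\theta(\lambda,\kappa,\omega)\ \Longrightarrow\ D_\theta(\lambda,\kappa).\tag{$*$}$$

By a theorem of Shelah [S], cellularity and independence together bound the size of a Boolean algebra, and hence its tightness, in ZFC. In view of $(*)$ one might expect that, for tightness, cellularity can be weakened to depth. We show that without large cardinals this fails in the strongest way: all uncountable chains can be removed by passing to a preimage, at no cost in independence.

**Theorem 1.** *Assume that $0^\sharp$ does not exist. Then every infinite Boolean algebra $A$ is a homomorphic image of a Boolean algebra $B$ such that $|B|=|A|$, $\operatorname{ind}(B)=\operatorname{ind}(A)$, and $B$ has no uncountable chain. If $|A|<\aleph_{\omega_1}$, the assumption is not needed.*

Taking $A=\operatorname{Int}(\lambda)$, we obtain in $L$ algebras of arbitrarily large tightness in which all chains and all independent sets are countable. We also find the exact strength of the dichotomies.

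**Theorem 2.** *Each of the following statements is equiconsistent with the existence of the cardinal named after it.*

(a) *For some $\lambda$, every Boolean algebra with a free sequence of length $\lambda$ has an uncountable chain or an uncountable independent subset. (An $\omega_1$-Erdős cardinal.)*

(b) *For some $\lambda$, $D_\omega(\lambda,\omega_1)$ holds. (An $\omega$-Erdős cardinal.)*

(c) *For some regular $\lambda>\omega$, every Boolean algebra with a free sequence of length $\lambda$ has a chain or an independent subset of size $\lambda$. (A Ramsey cardinal.)*

(d) *For some regular $\lambda>\omega$, every superatomic Boolean algebra with a free sequence of length $\lambda$ has a well-ordered chain of length $\lambda$. (A weakly compact cardinal.)*

*In $L$, the cardinals in* (b) *are exactly those satisfying $\lambda\to(\omega)^{<\omega}_2$, and the cardinals in* (d) *are exactly the weakly compact ones.*

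It is left open after [SS, Theorem 1] whether depth $\lambda$ is attained there. That $\lambda$ is a Silver indiscernible, hence weakly compact in $L$, so by (d) the answer is yes. We do not determine the least $\lambda$ in (a) in an arbitrary universe. For Erdős cardinals and $0^\sharp$ see [Ka].

Theorem 1 rests on a cofinal family of finite sets with little independence. Such families, with a finite bound on independence, are known on $\omega_1$ ([Di], [BBKS]) and consistently on each $\omega_n$ ([N], [BKP]). The compact closure of a related family on $\omega_1$ is used in [HRST]. We give up the finite bound, and in return reach every cardinal at which the free subset property of [De] fails.

**Definition 3.** A *structure on $\lambda$* consists of countably many finitary operations on $\lambda$. A set $Z\subseteq\lambda$ is a *free subset* of it if no $\alpha\in Z$ belongs to the substructure generated by $Z\setminus\{\alpha\}$. We write $\operatorname{Fr}(\lambda,\theta)$ if every structure on $\lambda$ has a free subset of size $\theta$.

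A family of sets $(g_i:i\in I)$ is *point-finite* if each point belongs to $g_i$ for only finitely many $i$. An algebra of sets generated by such a family is called a *point-finite algebra*.

**Lemma 4.** *If $\operatorname{Fr}(\lambda,\theta)$ fails, then there is a family $\mathcal F$ of finite subsets of $\lambda$, with $\emptyset\in\mathcal F$, such that:*

(a) *every nonempty finite $u\subseteq\lambda$ is contained in some $s\in\mathcal F$ with $\max s=\max u$;*

(b) *for every $Z\in[\lambda]^\theta$ there are $\alpha\in Z$ and a finite $t\subseteq Z\setminus\{\alpha\}$ such that every $s\in\mathcal F$ with $t\subseteq s$ contains $\alpha$.*

*Proof:* Let $\mathfrak M$ be a structure on $\lambda$ without a free subset of size $\theta$. Let $f_k:\lambda^{n_k}\to\lambda$, for $k<\omega$, list the functions definable without parameters in $(\mathfrak M,<)$. The closure $H(u)$ of a set $u$ under these functions is an elementary substructure of $(\mathfrak M,<)$. For nonempty finite $t\subseteq\lambda$ put
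$$F(t)=\{f_k(\bar x):k\le|t|,\ \bar x\in t^{n_k}\}\cap\min t.$$
This set is finite. Let $\mathcal F$ consist of the finite sets $s$ such that $F(t)\subseteq s$ for all nonempty $t\subseteq s$.

For (a) we build $s$ from the top down. Start with $s_0=\{\max u\}$. Given $s_n$, consider the finite set
$$\Big(u\cup\bigcup\{F(t):\emptyset\ne t\subseteq s_n\}\Big)\cap\min s_n.$$
If it is empty, stop and put $s=s_n$. Otherwise add its largest element to $s_n$ to obtain $s_{n+1}$. The added ordinals decrease, so the process stops.

Suppose that $\xi\in u\setminus\{\max u\}$, or that $\xi\in F(t)$ for some nonempty $t\subseteq s$. The elements of $s$ above $\xi$ form one of the sets $s_n$, and in the second case $t\subseteq s_n$. So $\xi$ belongs to the displayed set at step $n$. The element added at this step is therefore at least $\xi$, and by the choice of $n$ it is at most $\xi$. Hence $\xi\in s$, which proves (a).

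Suppose (b) fails for $Z$. Take an increasing sequence $(\alpha_i:i<\theta)$ in $Z$ and put $H_i=H(\{\alpha_j:j\ge i\})$. Then $\alpha_i\notin H_{i+1}$. For otherwise $\alpha_i=f_k(\bar x)$ with $\bar x$ taken from a finite set $t\subseteq\{\alpha_j:j>i\}$. We may enlarge $t$ so that $|t|>k$. Then $\alpha_i\in F(t)$, and $\alpha_i,t$ witness (b).

A standard minimality argument (compare [Ko]) now produces a free subset. Let $\beta_i=\min(H_i\setminus H_{i+1})$. These ordinals are distinct, and
$$\beta_i\notin H(\{\xi:\xi<\beta_i\}\cup H_{i+1}).$$
Indeed, suppose $\beta_i=f_k(\bar\xi,\bar h)$ with the entries of $\bar\xi$ below $\beta_i$ and those of $\bar h$ in $H_{i+1}$. By elementarity of $H_i$ we can choose $\bar\xi$ in $H_i\cap\beta_i\subseteq H_{i+1}$. This gives $\beta_i\in H_{i+1}$, which is false.

By $\theta\to(\theta,\omega)^2$ there is $I\in[\theta]^\theta$ on which $i\mapsto\beta_i$ is increasing. For $j<i$ in $I$ we have $\beta_j<\beta_i$, and for $j>i$ we have $\beta_j\in H_{i+1}$. So $\{\beta_i:i\in I\}$ is a free subset of $\mathfrak M$, a contradiction. $\square$

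**Lemma 5.** *Let $B$ be a point-finite algebra.*

(a) *If $C\subseteq B$ has regular uncountable size, then there are $b^*\in B$ and $C'\subseteq C$ with $|C'|=|C|$ such that $(b\mathbin\triangle b^*:b\in C')$ is point-finite.*

(b) *$B$ has no uncountable chain.*

*Proof:* (a) Fix a point-finite generating family $(g_i:i\in I)$. Write each $b\in C$ as a term in the $g_i$ with $i$ in a finite set $u_b$. We may assume that the $u_b$ form a $\Delta$-system with root $r$. Substitute $0$ for the generators indexed by $u_b\setminus r$. The result lies in a fixed finite algebra, so we may assume it is the same element $b^*$ for all $b$. Every point of $b\mathbin\triangle b^*$ lies in some $g_i$ with $i\in u_b\setminus r$, and these index sets are pairwise disjoint.

(b) Suppose that $C$ is a chain of size $\aleph_1$, and take $C'$ as in (a). Each point belongs to only finitely many members of $C'$, or to all but finitely many. As $C'$ is uncountable, there are $b<b'$ in $C'$ with infinitely many members of $C'$ below $b$ and infinitely many above $b'$. A point of $b'\setminus b$ gives a contradiction. $\square$

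**Theorem 6.** *Let $\theta$ be regular and uncountable. Then* (a) *implies* (b), *and if $\lambda$ is regular and uncountable the two are equivalent.*

(a) *$\operatorname{Fr}(\lambda,\theta)$ fails.*

(b) *Every infinite Boolean algebra of size at most $\lambda$ without an independent subset of size $\theta$ is a homomorphic image of a point-finite algebra with the same two properties.*

**Corollary 7.** *If $\operatorname{Fr}(\lambda,\theta)$ fails, then so does $D_\theta(\lambda,\omega_1)$. If moreover $\theta$ is regular and uncountable, then some Boolean algebra has a free sequence of length $\lambda$, no uncountable chain, and no independent subset of size $\theta$.*

*Proof of Corollary 7:* Take $\mathcal F$ from Lemma 4 and put $b_\alpha=\{s\in\mathcal F:\alpha\notin s\}$. The sequence $(b_\alpha:\alpha<\lambda)$ is free by Lemma 4(a), and no $\theta$ of its terms are independent by Lemma 4(b). The complements of the $b_\alpha$ form a point-finite family, so the algebra they generate has no uncountable chain. For the second assertion, apply Theorem 6 to $\operatorname{Int}(\lambda)$ and use Lemma 5(b). $\square$

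*Proof of Theorem 6:* We begin with a fact about generators. It is a variant of the argument in [S], and we include a proof.

**Claim 1.** *If $G$ generates a Boolean algebra $C$, and $C$ has an independent subset of size $\theta$, then so does $G$.*

*Proof of Claim 1:* Let $(c_\xi:\xi<\theta)$ be independent. Let $P_\delta$ be the subalgebra generated by $\{c_\xi:\xi<\delta\}$, and put $P=P_\theta$. After dividing $C$ by an ideal which is maximal among those meeting $P$ in $\{0\}$, we may assume that $P$ is dense in $C$.

Say that $d$ *decides* $a$ if $d\le a$ or $d\le-a$. Let $C_\delta$ be the set of $a\in C$ such that the elements of $P_\delta$ deciding $a$ are dense in $P_\delta$. This is a subalgebra containing $P_\delta$, and $c_\delta\notin C_\delta$. We need two further facts.

(1) *Each $a\in C$ lies in $C_\delta$ for all large $\delta<\theta$.* Take a maximal antichain of $P$ consisting of elements which decide $a$. It is countable, so it is contained in $P_\delta$ for all large $\delta$, and it witnesses $a\in C_\delta$.

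(2) *Below each nonzero $a\in C_\delta$ there is a nonzero element of $P_\delta$.* Choose a nonzero $d'\cap d''\le a$, where $d'\in P_\delta$ and $d''$ is generated by the $c_\xi$ with $\xi\geq\delta$. Choose a nonzero $d\le d'$ in $P_\delta$ which decides $a$. By independence $d\cap d''\ne0$, so $d\le a$.

For each limit $\delta<\theta$ choose $g_\delta\in G\setminus C_\delta$. Choose also a nonzero $d_\delta\in P_\delta$ such that no nonzero $d\le d_\delta$ in $P_\delta$ decides $g_\delta$. By Fodor's lemma, $d_\delta$ has a constant value $d^*$ on a stationary set. By (1), this set has an unbounded subset $S$ such that $g_\gamma\in C_\delta$ whenever $\gamma<\delta$ are in $S$.

Let $\delta_0<\dots<\delta_n$ be in $S$, and suppose that $a=d^*\cap\bigcap_{i<n}\pm g_{\delta_i}$ is nonzero for some choice of signs. Then $a\in C_{\delta_n}$. By (2) and the choice of $d_{\delta_n}$, the element $a$ meets both $g_{\delta_n}$ and $-g_{\delta_n}$. By induction, $(g_\delta:\delta\in S)$ is independent. $\square_{\text{Claim 1}}$

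Assume (a), and take $\mathcal F$ from Lemma 4. Let $A=\{a_\alpha:\alpha<\lambda\}$ have no independent subset of size $\theta$, and let $X$ be its set of ultrafilters. Put
$$b_\alpha=\{(x,s)\in X\times\mathcal F: a_\alpha\in x\text{ and }\alpha\in s\}.$$
Let $B$ be the algebra of subsets of $X\times\mathcal F$ generated by the $b_\alpha$. It is point-finite and has size at most $\lambda$.

**Claim 2.** *The assignment $b_\alpha\mapsto a_\alpha$ extends to a homomorphism from $B$ onto $A$.*

*Proof of Claim 2:* Let $u\subseteq\lambda$ be finite, and suppose $\bigcap_{\alpha\in u}\pm a_\alpha\ne0$. Choose $x\in X$ containing this element, and $s\in\mathcal F$ with $u\subseteq s$. Then $(x,s)\in\bigcap_{\alpha\in u}\pm b_\alpha$, with the same signs. Sikorski's extension criterion gives the claim. $\square_{\text{Claim 2}}$

**Claim 3.** *$B$ has no independent subset of size $\theta$.*

*Proof of Claim 3:* The algebra $B$ is contained in the algebra generated by $G_0\cup G_1$, where
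$$G_0=\{\{x:a\in x\}\times\mathcal F:a\in A\},\qquad G_1=\{X\times\{s:\alpha\in s\}:\alpha<\lambda\}.$$
If the claim failed, then by Claim 1 either $G_0$ or $G_1$ would have an independent subset of size $\theta$. But $G_0$ is a copy of $A$, and for $G_1$ this is excluded by Lemma 4(b). $\square_{\text{Claim 3}}$

This proves (b). Now let $\lambda$ be regular and uncountable, and assume (b). Applied to $\operatorname{Int}(\lambda)$, it gives a point-finite algebra with a free sequence $(b_\alpha:\alpha<\lambda)$ and no independent subset of size $\theta$. By Lemma 5(a) we may assume that the sets $e_\alpha=b_\alpha\mathbin\triangle b^*$ form a point-finite family.

For $\gamma<\lambda$ let $z_\gamma$ be an ultrafilter which contains $b_\alpha$ exactly when $\alpha\ge\gamma$. If $b^*\notin z_\gamma$ for some $\gamma$, then $e_\alpha\in z_\gamma$ for all $\alpha\ge\gamma$. Otherwise $e_\alpha\in z_\gamma$ whenever $\alpha<\gamma$. So, after dropping an initial segment, the $e_\alpha$ have the finite intersection property.

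For each finite $t\subseteq\lambda$ choose a point $y_t\in\bigcap_{\alpha\in t}e_\alpha$. Take a structure on $\lambda$ in which $t$ generates every element of the finite set $\{\alpha:y_t\in e_\alpha\}$. If $Z$ is a free subset of this structure, then $\{\alpha\in Z:y_t\in e_\alpha\}=t$ for all finite $t\subseteq Z$. Thus $(e_\alpha:\alpha\in Z)$ is independent, and $|Z|<\theta$. $\square$

Next we show that the hypothesis of Theorem 6 holds in the absence of large cardinals. Part (a) below is well known, and part (b) is an application of a covering theorem of Magidor.

**Theorem 8.** (a) *$\operatorname{Fr}(\aleph_\alpha,\omega_1)$ fails for every $\alpha<\omega_1$.*

(b) *If $\operatorname{Fr}(\lambda,\omega_1)$ holds, then after adding $\aleph_1$ Cohen reals there is an inner model with an $\omega_1$-Erdős cardinal. In particular, $0^\sharp$ exists.*

*Proof:* (a) Equip $\omega_\alpha$ with constants for the natural numbers, the successor function, and binary operations $e,e'$. Here $e(\eta,\cdot)$ maps $|\eta|$ bijectively onto $\eta$, and $e'(\eta,\cdot)$ is its inverse. An uncountable free subset would give a strictly decreasing sequence $(H_i:i<\omega_1)$ of substructures. For each $\beta\le\alpha$ the ordinals $\sup(H_i\cap\omega_\beta)$ are eventually constant. Choose $i$ such that $H_i$ and $H_{i+1}$ give the same supremum for every $\beta\le\alpha$.

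We show $H_i\cap\omega_\beta\subseteq H_{i+1}$ by induction on $\beta\le\alpha$, which is a contradiction. Only the successor step needs an argument. Given $\xi\in H_i\cap\omega_{\beta+1}$, choose $\eta\in H_{i+1}\cap\omega_{\beta+1}$ above $\xi$. Then $e'(\eta,\xi)\in H_i\cap\omega_\beta\subseteq H_{i+1}$, and applying $e(\eta,\cdot)$ gives $\xi\in H_{i+1}$.

(b) Magidor [Ma, Theorem 2] proved the following. If no inner model has an $\omega_1$-Erdős cardinal, then the core model $K$ contains a structure on $\lambda$ each of whose substructures, in the whole universe, is a countable union of members of $K$.

Let $g:\omega_1\to2$ be generic over $V$ for the forcing with finite conditions, and suppose that $V[g]$ has no such inner model. Take a structure $\mathfrak M$ given by Magidor's theorem in $V[g]$. Set forcing does not change the core model, so $K\subseteq V$. By $\operatorname{Fr}(\lambda,\omega_1)$, the structure $\mathfrak M$ has a free subset $\{\alpha_i:i<\omega_1\}$ in $V$.

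In $V[g]$, let $H$ be the substructure generated by $\{\alpha_i:g(i)=1\}$, and write $H=\bigcup_{n<\omega}H_n$ with $H_n\in V$. By freeness,
$$g^{-1}\{1\}=\bigcup_{n<\omega}\{i:\alpha_i\in H_n\}.$$
Each set on the right belongs to $V$, so by genericity it is finite. But $g^{-1}\{1\}$ is uncountable, a contradiction.

The last assertion follows because an $\omega_1$-Erdős cardinal yields $0^\sharp$, which cannot be added by set forcing. $\square$

In [SS, Theorem 6] the relation $R_\omega$ is obtained from $0^\sharp$. The construction given there works with a weaker hypothesis.

**Lemma 9.** *If $\lambda$ is the least cardinal with $\lambda\to(\omega)_2^{<\omega}$, then $R_\omega(\lambda,\kappa,\omega)$ holds for all $\kappa<\lambda$.*

*Proof:* By a theorem of Silver (see [Ka, §7]), $\lambda$ is inaccessible and $\lambda\to(\omega)^{<\omega}_\mu$ for all $\mu<\lambda$. Given $c$, choose indiscernibles $\delta_0<\delta_1<\dots<\lambda$ for $(H(\lambda^+),\in,c,\xi)_{\xi<\kappa}$ with $\delta_0$ as small as possible.

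Suppose that $f$ is definable and $f(\delta_0,\dots,\delta_{n-1})<\delta_0$. The values of $f$ on consecutive blocks of $n$ indiscernibles cannot decrease, and by the minimality of $\delta_0$ they cannot increase. So $f$ has the same value on all increasing tuples. Since this value can be computed from arbitrarily late tuples, the $\delta_i$ remain indiscernible over any finitely many such values.

Fix $n\geq1$. For $\nu<\kappa$, let $\gamma_\nu$ be the least $\gamma<\delta_0$ above all earlier $\gamma_\mu$ such that
$$c(w\cup\{\gamma,\delta_{k+1},\dots,\delta_{n-1}\})=c(w\cup\{\delta_k,\dots,\delta_{n-1}\})$$
for all $k<n$ and $w\in[\{\gamma_\mu:\mu<\nu\}]^k$.

Assume that $\gamma_\mu$ exists for all $\mu<\nu$. By the preceding paragraph, the construction with $(\delta_1,\dots,\delta_n)$ in place of $(\delta_0,\dots,\delta_{n-1})$ gives the same $\gamma_\mu$, and $\gamma=\delta_0$ satisfies its requirements at stage $\nu$. By indiscernibility, $\gamma_\nu$ exists.

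Applying the displayed equation for $k=n-1,\dots,0$, we see that $c$ is constant on $[\{\gamma_\nu:\nu<\kappa\}]^n$ with value $c(\{\delta_0,\dots,\delta_{n-1}\})$. So $Z=\{\delta_i:i<\omega\}$ is as required. $\square$

We turn to superatomic algebras.

**Theorem 10.** *Let $\lambda$ be regular and uncountable.*

(a) *If $\lambda$ is weakly compact, then every superatomic Boolean algebra with a free sequence of length $\lambda$ has a well-ordered chain of length $\lambda$.*

(b) *If $\square(\lambda)$ holds, then some superatomic Boolean algebra has a free sequence of length $\lambda$ but no well-ordered chain of length $\lambda$.*

*Proof:* (a) We may assume that the algebra is generated by the free sequence $(b_\alpha:\alpha<\lambda)$. We identify it with the clopen algebra of its Stone space $X$. Each point of $X$ is the unique point of maximal Cantor–Bendixson rank in some clopen set, so we can write $X=\{x_\xi:\xi<\lambda\}$.

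Consider the $\eta\in{}^{<\lambda}2$ such that, for $\lambda$ many $\alpha$, we have $x_\xi\in b_\alpha\Leftrightarrow\eta(\xi)=1$ for all $\xi\in\operatorname{dom}\eta$. They form a $\lambda$-tree. Using a cofinal branch, pass to a subsequence such that every point is eventually inside, or eventually outside, the $b_\alpha$. Let $E$ be the set of points of the first kind.

By freeness there are points $z_\gamma\in E$, for $\gamma<\lambda$, which lie in $b_\alpha$ exactly when $\alpha\geq\gamma$. A cluster point of this sequence lies in no $b_\alpha$, so $E$ is not closed. Let $p$ be an isolated point of the boundary of $E$. After restricting to a clopen neighbourhood of $p$, we may assume that $p$ is the only boundary point. After complementing the $b_\alpha$ if necessary and dropping an initial segment, we may assume that $p$ lies in no $b_\alpha$. Freeness will not be used again.

Now $E$ is open and not compact, and every $b_\alpha\cap E$ is clopen. The ideal $I$ of clopen subsets of $E$ has no largest element. So it suffices to show that every $J\subseteq I$ of size less than $\lambda$ has an upper bound in $I$.

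For a large regular $\chi$, choose an increasing $\in$-chain of models $M_n\prec H(\chi)$, for $n<\omega$, each of size less than $\lambda$. Arrange that $M_0$ contains the objects above, that $J\subseteq M_0$, that each $\delta_n=M_n\cap\lambda$ is an ordinal, and that $\operatorname{cf}(\delta_0)>\omega$.

**Claim 1.** *Let $M$ be $M_0$ or $\bigcup_nM_n$. If $x\in c\in I\cap M$, then $x\in b_\alpha$ for all sufficiently large $\alpha\in M\cap\lambda$.*

*Proof of Claim 1:* Among the clopen $d\in M$ with $x\in d\subseteq c$, choose one for which the maximal rank of its points is least. Finitely many points of $d$ have this rank. After splitting $d$ within $M$, we may assume that there is exactly one, say $y$. Then $y\in M\cap E$, so there is $\gamma\in M\cap\lambda$ such that $y\in b_\alpha$ for all $\alpha\geq\gamma$. For such $\alpha$ in $M$, the set $d\setminus b_\alpha$ belongs to $M$ and all its points have smaller rank than $y$. By the choice of $d$, it does not contain $x$. $\square_{\text{Claim 1}}$

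**Claim 2.** *There is $n$ such that $b_{\delta_0}\cup\dots\cup b_{\delta_n}$ includes every member of $I\cap M_0$.*

*Proof of Claim 2:* Otherwise choose $c_n\in I\cap M_0$ and $y_n\in c_n\setminus(b_{\delta_0}\cup\dots\cup b_{\delta_n})$ for each $n$. By Claim 1 for $M_0$, and since $\operatorname{cf}(\delta_0)>\omega$, there is a single $\alpha<\delta_0$ such that all $y_n$ lie in $b_\alpha$. So they all lie in $c=b_\alpha\cap E\in I\cap M_0$. By Claim 1 for $\bigcup_nM_n$, the sets $b_{\delta_n}$ cover $c$. As $c$ is compact, finitely many of them cover it, contrary to the choice of the $y_n$. $\square_{\text{Claim 2}}$

For $n$ as in Claim 2, the set $(b_{\delta_0}\cup\dots\cup b_{\delta_n})\cap E$ is an upper bound of $J$ in $I$.

(b) By [LL] and [LR], $\square(\lambda)$ gives a function $\rho:[\lambda]^2\to\omega$ which is unbounded on $[Z]^2$ for every $Z\in[\lambda]^\lambda$ and is subadditive. That is, for $\alpha<\beta<\gamma$,
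$$\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\},\qquad\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}.$$
Write $\alpha\le_n\beta$ if $\alpha=\beta$, or if $\alpha<\beta$ and $\rho(\alpha,\beta)\le n$. Each $\le_n$ is a tree order without chains of size $\lambda$. Let $B$ be the algebra of subsets of $\lambda\times\omega$ generated by the columns $\lambda\times\{n\}$ and the sets $a_\beta=\{(\alpha,n):\alpha\le_n\beta\}$.

An algebra generated by a well-ordered chain is superatomic. So is an algebra which has a superatomic quotient by an ideal generated by elements with superatomic relative algebras.

The restriction $B_n$ of $B$ to the $n$-th column is generated by the sets $\{\alpha:\alpha\le_n\beta\}$. Below each of these it is generated by a well-ordered chain, and modulo all of them it has at most two elements. So $B_n$ is superatomic. Modulo the columns, the $a_\beta$ are nonzero and strictly increasing. Hence $B$ is superatomic and $(a_\beta:\beta<\lambda)$ is free.

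A strictly increasing $\lambda$-sequence in $B$ would give one, say $(c_\xi:\xi<\lambda)$, in some $B_n$. No $c_\xi$ has a complement of size less than $\lambda$. So each $c_\xi$ is covered by finitely many sets $\{\alpha:\alpha\le_n\beta\}$, and $\lambda$ many of them by the same number $k$ of such sets. Then $\bigcup_\xi c_\xi$ has size $\lambda$ and no $\le_n$-antichain of size $k+1$. By $\lambda\to(\lambda,\omega)^2$ it contains a $\le_n$-chain of size $\lambda$, a contradiction. $\square$

*Proof of Theorem 1:* Put $\lambda=|A|$ and $\theta=\operatorname{ind}(A)^+$. By Theorem 8, $\operatorname{Fr}(\lambda,\omega_1)$ fails, and hence so does $\operatorname{Fr}(\lambda,\theta)$. Theorem 6 gives a point-finite preimage $B$ of $A$ with $|B|\le|A|$ and $\operatorname{ind}(B)\le\operatorname{ind}(A)$. The reverse inequalities hold for every preimage. By Lemma 5(b), $B$ has no uncountable chain. $\square$

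*Proof of Theorem 2:* If $\lambda\to(\theta)^{<\omega}_2$, then $\lambda\to(\theta)^{<\omega}_\omega$ (see [Ka, §7]), and so $R_\theta(\lambda,\theta,\omega)$ holds. Thus $(*)$ gives (a) from an $\omega_1$-Erdős cardinal and (c) from a Ramsey cardinal. Lemma 9 and $(*)$ give (b) for every $\lambda$ with $\lambda\to(\omega)^{<\omega}_2$. Theorem 10(a) gives (d) for every weakly compact $\lambda$.

Conversely, (a) implies $\operatorname{Fr}(\lambda,\omega_1)$ by Corollary 7, and Theorem 8(b) applies.

Statement (b) implies $\operatorname{Fr}(\lambda,\omega)$ by Corollary 7. This holds in $L$ as well, by absoluteness of well-foundedness for the tree of finite free subsets of a constructible structure. Devlin and Paris [DP] proved that in $L$ it implies $\lambda\to(\omega)^{<\omega}_2$.

Statement (c) implies $\operatorname{Fr}(\lambda,\lambda)$ by Corollary 7, so $\lambda$ is a Jónsson cardinal. By Mitchell [Mi], Jónsson and Ramsey cardinals are equiconsistent.

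Finally, (d) implies the failure of $\square(\lambda)$ by Theorem 10(b). By results of Jensen (see [T]), $\lambda$ is then weakly compact in $L$. $\square$
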